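\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,tcolorbox,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\title{\Large Near-Optimal Space Bounds for Learning-Augmented Streaming MAX-CUT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider single-pass estimation of the MAX-CUT value when an oracle reports each vertex's side in an optimal cut, correctly with probability $1/2+\eps$. Dong, Peng and Vakilian obtained a $(1/2+\Omega(\eps^2))$-approximation in $\poly(1/\eps)$ words. Dong, Peng, Vakilian, Velusamy and Xu recently obtained a $(1-\eta)$-approximation in $\poly(1/\eps,1/\eta)$ words, provided that $\eps$ is known almost exactly.

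We determine the polynomial: up to logarithmic factors, the space complexity is $\eps^{-4}\eta^{-2}$. The upper bound holds even in dynamic streams. The lower bound holds in insertion-only streams, for all small $\eps$ and every ratio $1-\eta$ bounded away from $1/2$. We also show that precise knowledge of $\eps$ is unnecessary. Given only a constant-factor estimate of $\eps$, a $(1-\eta)$-approximation is possible in $(1/\eps)^{O(1/\eta)}$ words, times $\poly(\log n)$ in dynamic streams.
\end{abstract}

\section{Introduction}

The MAX-CUT value of a graph is the largest number of edges crossing a bipartition of its vertices. In the streaming model, an algorithm must estimate this value after one pass over the edges. Half the number of edges is always a $1/2$-approximation, and Kapralov and Krachun \cite{KK19} proved that any better constant ratio requires $\Omega(n)$ bits on $n$-vertex graphs.

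Weak advice removes this barrier. In the model of \emph{$\eps$-accurate predictions} \cite{CdG24,GMM25}, every vertex has a label that agrees with a fixed optimal cut with probability $1/2+\eps$, independently of the other labels. Dong, Peng and Vakilian \cite{DPV25} used such labels to reach the ratio $1/2+\Omega(\eps^2)$ with $\poly(1/\eps)$ words in insertion-only streams and $\poly(1/\eps,\log n)$ words in dynamic streams. Their algorithm needs $\eps$ only up to a constant factor. They left open the problem of proving lower bounds in this model.

The strongest previous result is due to Dong, Peng, Vakilian, Velusamy and Xu \cite{DPVVX26}. For every Boolean Max-2CSP they achieve the ratio $1-\eta$ with $\poly(1/\eps,1/\eta)$ words, or $\poly(1/\eps,1/\eta,\log n)$ words in dynamic streams. In exchange, they require $\eps$ to be known within a factor $1\pm O(\eta)$. This raises the following question.

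\begin{center}
\begin{tcolorbox}[colback=white,colframe=lightgray,arc=4mm]
\emph{How much space does a $(1-\eta)$-approximation of the \textup{MAX-CUT} value need, given $\eps$-accurate predictions? Must the algorithm know $\eps$ precisely?}
\end{tcolorbox}
\end{center}

\subsection{Our Results}

Our first two theorems answer the first question up to logarithmic factors.

\begin{theorem}\label{thm:upper}
Let $\eps\in(0,\frac12]$ be known and let $\eta\in(0,1)$. Given $\eps$-accurate predictions, a single-pass algorithm outputs a $(1-\eta)$-approximation of the MAX-CUT value with probability at least $2/3$. It uses $O\big(\frac{1}{\eps^4\eta^2}\log\frac2\eta\big)$ words in insertion-only streams and $O\big(\frac{1}{\eps^4\eta^2}\log\frac1{\eps\eta}\log n\big)$ words in dynamic streams.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\gamma\in(0,\frac12)$ there is $c>0$ such that the following holds for all $0<\eps\le c$, $0<\eta\le\frac12-\gamma$ and $n\ge1/c$. Suppose a single-pass algorithm with $\eps$-accurate predictions outputs a $(1-\eta)$-approximation of the MAX-CUT value of $n$-vertex graphs with probability at least $2/3$. Then it uses at least
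\[
c\cdot\min\Big\{n,\ \frac1{\eps^4\eta^2}\Big\}
\]
bits. This holds even for insertion-only streams of simple graphs of maximum degree $O_\gamma(1)$, and even if the algorithm knows $\eps$ and can read all predictions at any time.
\end{theorem}

For example, in insertion-only streams the ratio $0.99$ is achievable in $O(\eps^{-4})$ words, while the ratio $0.51$ already needs $\Omega(\eps^{-4})$ bits. To our knowledge, Theorem~\ref{thm:lower} is the first space lower bound in this model. Some restriction on $\eps$ is necessary, since for $\eps=1/2$ one counter computes the value exactly.

The answer to the second question is no.

\begin{theorem}\label{thm:unknown}
Suppose that only a constant-factor estimate of $\eps\in(0,\frac12]$ is known, and let $\eta\in(0,1)$. Given $\eps$-accurate predictions, a single-pass algorithm outputs a $(1-\eta)$-approximation of the MAX-CUT value with probability at least $2/3$. It uses $(1/\eps)^{O(1/\eta)}$ words in insertion-only streams and $(1/\eps)^{O(1/\eta)}\poly(\log n)$ words in dynamic streams.
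\end{theorem}

Thus the main theorem of \cite{DPV25} holds, under its own assumptions, with any constant below $1$ in place of $1/2+\Omega(\eps^2)$.

Both algorithms use the fact that no single vertex can improve an optimal cut by switching sides. For Theorem~\ref{thm:upper}, this identifies the true labels of the vertices that cause most of the variance, so that their noise can be subtracted. For Theorem~\ref{thm:unknown}, it provides a test that calibrates $\eps$. For Theorem~\ref{thm:lower}, we track a weighted $\ell_2$ norm of the Fourier coefficients of the posterior distribution of a hidden cut.

\subsection{Related Work}

Inverting the prediction noise to estimate the optimum without bias is the idea of \cite{DPVVX26}, and it is our starting point. Following \cite{DPV25}, that paper places high-degree vertices greedily and discards the edges among them. At its degree threshold there can be on the order of $\eps^{-8}\eta^{-4}$ such edges, roughly the square of our space budget. Our estimator discards no edges. The paper \cite{DPVVX26} also treats general Boolean CSPs, which we do not. Estimating the signed degree of a vertex from its neighbors' predictions appears in the offline algorithms of \cite{CdG24,GMM25}.

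Our communication game is a variant of the implicit hidden partition game of \cite{KKSV17,KK19}, with predictions added. The use of hypercontractivity in such games goes back to \cite{GKK07}, and gave an $\tilde\Omega(\sqrt n)$ bound for MAX-CUT in \cite{KKS15}. The linear bound of \cite{KK19} controls $\ell_1$ norms of Fourier coefficients, and recent extensions to other CSPs build on that method \cite{FMW26}. We keep its player-by-player induction and its distinction between inner and boundary edges, but work in $\ell_2$, where the predictions contribute much less mass. Setting $\eps=0$ in our argument gives a short proof of the linear bound of \cite{KK19}.

\section{Preliminaries and Problem Statement}

\paragraph{Notations.}
The input $G=(V,E)$ is simple and unweighted, with $n$ vertices, $m$ edges, degrees $d_v$, neighborhoods $N(v)$ and adjacency matrix $A$. We write $A_v$ for row $v$ of $A$, and view an edge $uv$ as two \emph{arcs} $(u,v)$ and $(v,u)$. A word has $O(\log n)$ bits. We put $\theta=2\eps$ and $t_+=\max\{t,0\}$.

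For an optimal cut $x\in\{\pm1\}^V$, let $b=Ax$. Then
\begin{equation}\label{eq:local}
\opt=\frac m2-\frac{x^\top Ax}4,\qquad\text{and}\qquad x_vb_v\le0\ \text{ for all }v,
\end{equation}
the latter because flipping $v$ increases the cut by $x_vb_v$. As $\opt\ge m/2$, any $Q$ with $|Q-x^\top Ax|\le\eta m$ yields the $(1-\eta)$-approximation $m/2-Q/4-\eta m/4$.

\paragraph{Small Graphs.}
For any $m_0$, we can recover $E$ whenever $m\le m_0$ using $O(m_0)$ words, and then compute $\opt$ exactly. In a dynamic stream, keep $m$ and the first $m_0$ power sums of the edge identifiers modulo a prime larger than $n^2$. Newton's identities then determine $E$.

\paragraph{Fourier Analysis.}
For $h:\{\pm1\}^N\to\mathbb R$, write $h=\sum_S\hat h(S)\chi_S$ and
\[
\Phi_r(h)=\sum_S r^{|S|}\,\hat h(S)^2,
\]
with $0^0=1$. Norms and means on the cube refer to the uniform measure. The hypercontractive inequality \cite{OD14} states that $\Phi_\rho(h)\le\|h\|_{1+\rho}^2$ for $\rho\in[0,1]$.

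\paragraph{Random Matchings.}
We use two known facts about $D\ge3$ independent uniform perfect matchings of $[N]$, with $D$ fixed and $N\to\infty$ even.

\begin{theorem}[\cite{Fri08,Jan95}]\label{thm:friedman}
With probability $1-o(1)$, the sum of their adjacency matrices has norm at most $2\sqrt D$ on the vectors orthogonal to $\mathbf 1$. With probability $e^{-D(D-1)/4}+o(1)$, the matchings are pairwise disjoint.
\end{theorem}

\paragraph{Problem Statement.}
A stream describing $G$ and an optimal cut $x$ are fixed first. The stream is \emph{insertion-only}, or \emph{dynamic} if it may also delete edges that are present. Then independent predictions $Y_v\in\{\pm1\}$ are drawn with $\E Y_v=\theta x_v$. The algorithm may query them freely, and they are not charged to its space. An $\alpha$-approximation is a number in $[\alpha\,\opt,\opt]$. The guarantee must hold for every stream and every optimal $x$, with probability taken over $Y$ and the algorithm's coins.

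\section{Our Algorithm for Known Bias}\label{sec:known}

\paragraph{Offline Implementation.}
Let $y=Y/\theta$ and $\xi=y-x$. The $\xi_v$ are independent and centered. Each has variance at most $\theta^{-2}$ and lies in an interval of length $2/\theta$. We have
\[
y^\top Ay=x^\top Ax+2\sum_v\xi_vb_v+\xi^\top A\xi .
\]
The last term is negligible when $m\gg\theta^{-4}\eta^{-2}$. The middle term matters only when some $|b_v|$ are large. For such a vertex, $(Ay)_v$ reveals the sign of $b_v$. By \eqref{eq:local} this reveals $x_v$, hence $\xi_v$, and we can subtract the error. In a stream we use the following substitute for $Ay$.

\begin{definition}
A \emph{$\lambda$-summary} consists of a set $H\subseteq V$ with $|H|\le4m/\lambda$, a matrix $B$ with zero diagonal whose rows outside $H$ vanish, and numbers $\tilde d_v,s_v$ for $v\in H$. All of these are independent of $Y$, and they satisfy
\[
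\|B_v-A_v\|_1\le\lambda\quad(v\in V),\qquad |\tilde d_v-d_v|\le\lambda,\quad\|B_v\|_2\le s_v\quad(v\in H).
\]
\emph{Maintaining} the summary means being able to list $\tilde d_v$, $s_v$ and $(BY)_v$ for all $v\in H$ at the end of the stream.
\end{definition}

\begin{algorithm}[ht]
\caption{Estimating the MAX-CUT value when $\eps$ is known}\label{alg:known}
\begin{algorithmic}[1]
\Statex $\triangleright$ \textbf{Streaming phase}
\State Maintain $m$, the sum $\sum_{uv\in E}Y_uY_v$, and a $\lambda$-summary.
\State Maintain the structure that recovers $E$ if $m\le m_0$.
\Statex $\triangleright$ \textbf{Postprocessing phase}
\If{$m\le m_0$} \Return $\opt$ \EndIf
\For{$v\in H$}
\State $t_v\gets\lambda+\tau s_v/\theta$ and $c_v\gets\operatorname{sign}((By)_v)\cdot(|(By)_v|-t_v)_+$
\EndFor
\State $Q\gets y^\top Ay-2\sum_{v\in H}(y_vc_v+|c_v|)$
\State \Return $m/2-Q/4-\eta m/4$
\end{algorithmic}
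\end{algorithm}

\begin{lemma}\label{lem:error}
Fix a $\lambda$-summary, let $S=\sum_{v\in H}s_v^2$, and let $\tau\ge1$. Then
\[
\E|Q-x^\top Ax|=O\Big(\frac{\sqrt{\lambda m}}\theta+\frac{\tau\sqrt{m+S}}{\theta^2}+\frac{\sqrt{|H|S}}\theta\,e^{-\tau^2/2}\Big).
\]
\end{lemma}
\begin{proof}
Put $c_v=0$ for $v\notin H$, and $g_v=b_v-c_v$. Since $x_vc_v+|c_v|=2(x_vc_v)_+$,
\[
Q-x^\top Ax=\xi^\top A\xi+2\sum_v\xi_vg_v-4\sum_{v\in H}(x_vc_v)_+ .
\]
The first term has second moment at most $4m/\theta^4$.

For the second term, note that $g_v$ does not depend on $\xi_v$ and is $|B_{vu}|$-Lipschitz in $\xi_u$. Fix $u\ne v$ and condition on all other predictions. Then $\xi_ug_v$ and $\xi_vg_u$ are independent, and their means have absolute value at most $|B_{vu}|/\theta^2$ and $|B_{uv}|/\theta^2$. Since $\sum_{u,v}|B_{uv}B_{vu}|\le S$, we get
\[
\E\Big(\sum_v\xi_vg_v\Big)^2\le\frac1{\theta^2}\sum_v\E g_v^2+\frac S{\theta^4}.
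\]
If $v\notin H$, then $d_v\le\lambda$ and $g_v^2\le\lambda d_v$. If $v\in H$, then $|g_v|\le\lambda+|(B\xi)_v|+t_v$, so $\E g_v^2\le12\lambda^2+6\tau^2s_v^2/\theta^2$. Using $|H|\le4m/\lambda$ gives $\sum_v\E g_v^2\le50\lambda m+6\tau^2S/\theta^2$.

For the third term, \eqref{eq:local} gives $x_v(By)_v\le\lambda+x_v(B\xi)_v$. Hence, by Hoeffding's inequality,
\[
\E(x_vc_v)_+\le\E\big(x_v(B\xi)_v-\tau s_v/\theta\big)_+\le\frac{s_v}\theta\int_\tau^\infty e^{-a^2/2}\,da\le\frac{s_v}\theta e^{-\tau^2/2}.
\]
Finally, $\sum_{v\in H}s_v\le\sqrt{|H|S}$.
\end{proof}

\subsection{Insertion-Only Streams}

\begin{lemma}\label{lem:mg}
For every integer $k\ge1$, a $(2m/k)$-summary with $|H|\le k$ and $s_v\le\sqrt{d_v}$ can be maintained in $O(k)$ words.
\end{lemma}
\begin{proof}
Run the Misra--Gries algorithm \cite{MG82} with $k$ counters on the tails of the arcs. That is, when $(v,u)$ arrives, increment the counter of $v$, creating it if a slot is free. If $v$ has no counter and no slot is free, discard the arc, decrement all counters, and delete those that reach zero. There are at most $2m/k$ decrement steps.

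Let $H$ be the final table. For $v\in H$, let $B_v$ be the indicator of the heads of the arcs out of $v$ seen since its counter was last created. We store their number $\tilde d_v$ and the sum $(BY)_v$, and set $s_v=\sqrt{\tilde d_v}$. For any $v\in V$, each arc out of $v$ missing from $B_v$ was discarded or cancelled in a decrement step, and each step accounts for at most one such arc. So $\|B_v-A_v\|_1\le2m/k$. The table evolves independently of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for insertion-only streams]
For a large constant $C$, take
\[
\tau^2=2\ln(2/\eta),\qquad k=\lceil C/(\theta\eta)^2\rceil,\qquad m_0=\lceil C^2\tau^2/(\theta^4\eta^2)\rceil .
\]
The space is $O(k+m_0)$ words. If $m>m_0$, then $S\le2m$ and $\sqrt m\le m\theta^2\eta/(C\tau)$. Each of the three terms in Lemma~\ref{lem:error} is then $O(\eta m/\sqrt C)$. By Markov's inequality, $|Q-x^\top Ax|\le\eta m$ with probability at least $0.9$.
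\end{proof}

If $m>m_0$ is promised, this algorithm needs only $O(\eps^{-2}\eta^{-2})$ words.

\subsection{Extension to Dynamic Streams}

\begin{lemma}\label{lem:cm}
For every integer $k\ge1$, an $(8m/k)$-summary with $|H|\le k$ and $s_v\le2\sqrt{d_v}+8m/k$ can be maintained in $O(k\log n)$ words in dynamic streams. The construction succeeds with probability at least $0.9$, independently of $Y$.
\end{lemma}
\begin{proof}
Let $\lambda=8m/k$. As in CountMin \cite{CM05}, hash $V$ into $k$ buckets with each of $\lceil\log_2(10n)\rceil$ independently chosen pairwise independent functions. For each bucket, keep its total degree. Also keep the sum of $Y_u$ over the arcs $(v',u)$ with $v'$ inside the bucket and $u$ outside it.

For each $v$, choose a bucket containing $v$ of least total degree $\tilde d_v$. By Markov's inequality and a union bound, with probability at least $0.9$ every $v$ has $\tilde d_v-d_v\le\lambda/2$. Let $H=\{v:\tilde d_v>\lambda\}$. Vertices outside $H$ have degree at most $\lambda$. Vertices in $H$ have degree above $\lambda/2$, so $|H|\le4m/\lambda\le k$.

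For $v\in H$, let $B_{vu}$ count the arcs from the chosen bucket to $u$ if $u$ is outside the bucket, and let it be $0$ otherwise. The stored sum is then $(BY)_v$. Every discrepancy between $B_v$ and $A_v$ corresponds to a distinct arc out of another vertex of the bucket, so $\|B_v-A_v\|_1\le\lambda/2$. Take $s_v=\sqrt{\tilde d_v}+\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for dynamic streams]
Take $\tau^2=2\ln(C/(\theta\eta))$ and $k=m_0=\lceil C\tau^2/(\theta^4\eta^2)\rceil$. If $m>m_0$, then $S=O(m+\lambda m)=O(m^2/k)$. Each term in Lemma~\ref{lem:error} is again $O(\eta m/\sqrt C)$, so the algorithm succeeds with probability at least $0.8$.
\end{proof}

\section{A Matching Lower Bound}

\paragraph{Overview of the Proof.}
Players receive random perfect matchings labeled according to a hidden cut. We first show that predictions and short messages together reveal only $O(1+\theta^4N)$ bits about the last player's labels, where $N$ is the number of hidden signs. If those labels are then only $O(\eta)$-correlated with the cut, the information shrinks by a factor $O(\eta^2)$. This gives hardness up to $N\approx\theta^{-4}\eta^{-2}$. The predictions must describe an \emph{exactly} optimal cut in both the yes and the no instances, and we ensure this by expansion.

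\subsection{The Communication Game}

Let $4\mid N$. For a perfect matching $M$ of $[N]$ and $x\in\{\pm1\}^N$, write $Mx=(x_ux_v)_{uv\in M}$. Let $W_M=\{w\in\{\pm1\}^M:\prod_ew_e=1\}$.

There are $T$ players. Two strings $Y^+,Y^-\in\{\pm1\}^N$ are public from the start. At turn $t$, a fresh uniform perfect matching $M_t$ becomes public, and player $t$ privately receives $w_t\in W_{M_t}$. For $t<T$, the player publishes an $s$-bit message, which is a randomized function of $w_t$ and the public information. Player $T$ publishes all of $w_T$. The \emph{transcript} consists of everything public. We compare two laws of the transcript.
\begin{itemize}
\item Under the planted law $\cP$, the vector $x$ is uniform subject to $\prod_vx_v=1$, and $w_t=M_tx$. Given $x$, the bits $Y_v^\pm$ are independent with mean $\theta x_v$.
\item Under the null law $\cN$, the strings $Y^\pm$ and the inputs $w_t\in W_{M_t}$ are uniform and independent.
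\end{itemize}
A protocol is \emph{smooth} if every message has probability at least $4^{-s}$ on every input and history.

\begin{theorem}\label{thm:game}
Let $\theta\le\frac14$, $\delta\le10^{-T-5}$ and $1\le s\le\delta N$, and put $\Delta=\delta+\theta^4N/\delta$. Every smooth protocol satisfies
\[
1+\chi^2(\cP\,\|\,\cN)\le\exp(10^{T+3}\Delta).
\]
\end{theorem}

Let $\partial_M(S)$ be the number of edges of $M$ with exactly one endpoint in $S$. The first lemma bounds the effect of one message, and the second averages over the matching.

\begin{lemma}\label{lem:message}
Let the functions $f_a:\{\pm1\}^M\to[0,1]$ satisfy $\sum_af_a\le1$ and have means $\mu_a\ge8^{-s}$. For every $h:\{\pm1\}^N\to\mathbb R$ and $r\in[0,\frac18]$,
\[
\sum_a\frac1{\mu_a}\Phi_r\big(h\cdot(f_a\circ M)\big)\le e^{5sr^2}\sum_S\hat h(S)^2(2r)^{\partial_M(S)} .
\]
\end{lemma}
\begin{proof}
Orient each $e=uv\in M$, and change coordinates to $z_e=x_u$ and $w_e=x_ux_v$. For $I,J\subseteq M$, the character $z^Jw^I$ equals $\chi_S$ for a set $S$ whose boundary edges are exactly $J$, and $|S|=|J|+2|I\setminus J|$. Write $h=\sum_Jz^Jh_J(w)$. Then $\|h_J\|_2^2$ is the sum of $\hat h(S)^2$ over the sets $S$ with boundary $J$.

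Let $p=1+r^2$. For any $[0,1]$-valued $f$ and any $g$, H\"older's inequality gives
\[
\|fg\|_p^2\le\E[fg^2]\,\big(\E f^{p/(2-p)}\big)^{(2-p)/p}\le\E[fg^2]\,(\E f)^{1-2r^2}.
\]
We apply Parseval's identity in the coordinates $w_J$. In the other coordinates of $w$, we apply hypercontractivity and then the inequality above. This yields
\begin{align*}
\Phi_r\big(h\cdot(f_a\circ M)\big)
&=\sum_Jr^{|J|}\,\E_{w_J}\Phi_{r^2}\big((f_ah_J)(w_J,\cdot)\big)\\
&\le\sum_Jr^{|J|}\,\E_{w_J}\Big[\E[f_ah_J^2\mid w_J]\cdot\E[f_a\mid w_J]^{1-2r^2}\Big]\\
&\le\mu_a^{1-2r^2}\sum_J(2r)^{|J|}\,\E[f_ah_J^2].
\end{align*}
The last step uses $\E[f_a\mid w_J]\le2^{|J|}\mu_a$. Now divide by $\mu_a$, use $\mu_a^{-2r^2}\le e^{5sr^2}$, and sum over $a$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $R=|g|\sqrt{2/N}$, where $g$ is a standard Gaussian. If $|S|=k\le N/2$ and $\rho\in[0,\frac14]$, then a uniform perfect matching $M$ satisfies
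\[
\E\,\rho^{\partial_M(S)}\le\E\min\{1,\rho+R\}^k+2e^{-N/8}.
\]
\end{lemma}
\begin{proof}
Any $i\le N/4$ disjoint edges all lie in $M$ with probability $\prod_{j\le i}(N-2j+1)^{-1}\le(2/N)^i$. If $M$ has exactly $i$ edges inside $S$, then $\partial_M(S)=k-2i$. Hence
\[
\E\,\rho^{\partial_M(S)}\le\sum_i\binom k{2i}(2i-1)!!\,(2/N)^i\rho^{k-2i}\le\E(\rho+R)^k .
\]
When $\rho+R>1$, we have $(\rho+R)^k\le(\rho+R)^{N/2}\le e^{N(\rho+R-1)/2}$. The last expression has expectation at most $2e^{N/8-N/2+N/4}=2e^{-N/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
For $0\le t<T$, let $\Pi_t$ be the transcript after $t$ turns, and let $h_t(x)=2^N\cP(x,\Pi_t)/\cN(\Pi_t)$. Then
\[
h_0(x)=(1+\chi_{[N]}(x))\prod_v(1+\theta Y_v^+x_v)(1+\theta Y_v^-x_v),\qquad h_t(x)=h_{t-1}(x)\,\frac{f_a(M_tx)}{2\mu_a}.
\]
Here $a$ is the message of player $t$, and $f_a(w)$ is its probability on input $w$, extended by zero outside $W_{M_t}$. The mean $\mu_a$ of $f_a$ is half the null probability of $a$, so $2\mu_a\ge4^{-s}$. With $M$ a fresh uniform matching, define
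\[
F_t(r)=\E_{\cN}\Phi_r(h_t),\qquad\tilde F_t(r)=\E_{\cN}\E_M\sum_{|S|\le N/2}\hat h_t(S)^2(2r)^{\partial_M(S)} .
\]

\emph{The recursion.}
Since $h_t=\chi_{[N]}h_t$, we have $\hat h_t(S)=\hat h_t(S^c)$. Also $\partial_M(S)=\partial_M(S^c)$. So half of the sum over all $S$ is at most the sum over $|S|\le N/2$. The null expectation of $\Phi_r(h_{t+1})$ over the message is $\frac12\sum_a\mu_a^{-1}\Phi_r(h_t\cdot(f_a\circ M_{t+1}))$. For $r\le\frac18$, Lemmas~\ref{lem:message} and~\ref{lem:average} therefore give
\begin{align}
F_{t+1}(r)&\le e^{5sr^2}\tilde F_t(r),\label{eq:rec1}\\
\tilde F_t(r)&\le\E F_t(\min\{1,2r+R\})+2e^{-N/8}F_t(1).\label{eq:rec2}
\end{align}
The likelihood ratio of the full transcript is $\frac12\E[h_{T-1}(x)\mid M_Tx=w_T]$, where $x$ is uniform on the cube. Its second moment over $w_T\in W_{M_T}$ is $\frac12\sum_{S:\,\partial_{M_T}(S)=0}\hat h_{T-1}(S)^2$. Thus
\begin{equation}\label{eq:final}
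1+\chi^2(\cP\,\|\,\cN)\le\tilde F_{T-1}(0).
\end{equation}

\emph{Initial and crude bounds.}
Each factor in the product defining $h_0$ equals $(1+\theta^2Y_v^+Y_v^-)+\theta(Y_v^++Y_v^-)x_v$. Under $\cN$, these two coefficients are orthogonal and have second moments $1+\theta^4$ and $2\theta^2$. Hence
\[
F_0(r)=(1+\theta^4+2\theta^2r)^N+\big(2\theta^2+(1+\theta^4)r\big)^N .
\]
For $r\le\frac18$, the second summand is at most $2^{-N}\le1/N\le\delta$. Since $2\theta^2r\le\delta r^2+\theta^4/\delta$, we get $F_0(r)\le\exp(\delta Nr^2+2\Delta)$ in this range.

Each message multiplies the expected squared norm by at most $4^s$, because $\sum_af_a^2\le1$ and $2\mu_a\ge4^{-s}$. Therefore
\begin{equation}\label{eq:crude}
F_t(1)\le4^{st}\cdot2(1+\theta^2)^{2N}\le\exp\big((2t+2)\delta N+\Delta\big).
\end{equation}

\emph{The induction.}
Let $C_t=10^{t+3}$. We claim that for all $t<T$,
\begin{equation}\label{eq:claim}
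F_t(r)\le\exp\big(C_t(\delta Nr^2+\Delta)\big)\qquad\text{for all }r\in[0,1].
\end{equation}
For $r\ge\frac18$, this follows from $F_t(r)\le F_t(1)$ and \eqref{eq:crude}. For $t=0$ and $r\le\frac18$, it was shown above.

Assume \eqref{eq:claim} for $t$, and let $r\le\frac18$. We have $(2r+R)^2\le8r^2+4g^2/N$. Since $8C_t\delta\le\frac12$, we also have
\[
\E e^{4C_t\delta g^2}=(1-8C_t\delta)^{-1/2}\le e^{8C_t\delta}.
\]
So the first term of \eqref{eq:rec2} is at most $\exp(8C_t\delta Nr^2+9C_t\Delta)$. By \eqref{eq:crude}, the second term is at most $2e^{-N/16}e^\Delta\le32\delta e^\Delta$. Hence
\[
\tilde F_t(r)\le\exp(8C_t\delta Nr^2+10C_t\Delta).
\]
With \eqref{eq:rec1}, this proves \eqref{eq:claim} for $t+1$ when $t+1<T$. With \eqref{eq:final}, the case $t=T-1$ proves the theorem.
\end{proof}

\subsection{From the Game to MAX-CUT}

Given arbitrary labels $w_t\in\{\pm1\}^{M_t}$, build a graph on $[N]\times\{\pm1\}$ as follows. For each $t$ and each $e=uv\in M_t$ with label $w_e$, insert the two edges
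\[
\{(u,a),(v,-aw_e)\},\qquad a=\pm1.
\]
Each $M_t$ contributes a perfect matching with $N$ edges. The graph is simple if the $M_t$ are disjoint. The \emph{planted cut} gives $(v,a)$ the sign $ax_v$. Call $e$ \emph{satisfied} if $w_e=x_ux_v$, and \emph{violated} otherwise. The planted cut cuts both edges of a satisfied $e$ and neither edge of a violated $e$. The bits $aY_v^a$ are $\eps$-accurate predictions for this cut.

The next lemma is a spectral certificate in the style of \cite{Bop87}.

\begin{lemma}\label{lem:optimal}
Suppose that $D^+$ matchings are entirely satisfied, $D^-$ are entirely violated, and there is at most one further matching, with arbitrary labels. Let $A^\pm$ be the sums of the adjacency matrices of the first two groups. If $A^\pm$ has norm at most $2\sqrt{D^\pm}$ on $\mathbf1^\perp$, and
\[
D^+-D^--2\sqrt{D^+}-2\sqrt{D^-}\ge2,
\]
then the planted cut is optimal.
\end{lemma}
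\begin{proof}
Rename $(v,a)$ as $(v,ax_v)$. The Laplacian of the edges from the first group minus that of the edges from the second group is
\[
L=(D^+-D^-)I-A^+\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}+A^-\otimes I .
\]
It annihilates $\mathbf1\otimes(1,1)$ and has eigenvalue $2D^+$ on $\mathbf1\otimes(1,-1)$. On $\mathbf1^\perp\otimes\mathbb R^2$, all its eigenvalues are at least $2$.

Up to a global sign, every cut arises from the planted one by flipping a set $U$ with $|U|\le N$. On the first two groups, this loses $\mathbf1_U^\top L\mathbf1_U\ge2|U|(1-|U|/(2N))\ge|U|$ edges. On the further matching, it gains at most $|U|$ edges.
\end{proof}

We also need a standard strong data processing inequality \cite{AG76}.

\begin{lemma}\label{lem:sdpi}
Let $w$ be a random sign vector and let $\mathcal U$ be the uniform law. Let $w'_i=\sigma_iw_i$, where the $\sigma_i$ are independent signs of mean $\kappa$, independent of $w$. Then $\KL(w'\|\,\mathcal U)\le\kappa^2\KL(w\|\,\mathcal U)$.
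\end{lemma}
\begin{proof}
By the chain rule, $\KL(w\|\,\mathcal U)=\sum_i\E\,\phi(\E[w_i\mid w_{<i}])$, where $\phi(a)=\sum_{j\ge1}\frac{a^{2j}}{2j(2j-1)}$. The function $\phi$ is convex and satisfies $\phi(\kappa a)\le\kappa^2\phi(a)$. Since $\E[w_i'\mid w'_{<i}]=\kappa\,\E\big[\E[w_i\mid w_{<i}]\bigm|w'_{<i}\big]$, Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each of two cases we choose constants $T,\delta$ and a multiple $N\le n/2$ of $4$ with $N=\Omega_\gamma(\min\{n,\eps^{-4}\eta^{-2}\})$. We then rule out algorithms with $s=\lfloor\delta N\rfloor$ bits. Taking $c$ small makes $\theta$ as small, and $N$ as large, as we need.

The players feed their edges to the algorithm in turn, answer its queries from $Y^\pm$, and publish its memory state. The other $n-2N$ vertices are isolated and receive dummy predictions. A player who sees that the matchings so far are not disjoint sends a default message. To make the protocol smooth, each player replaces the message by a uniform string with probability $2^{-s}$. This affects the output with probability at most $T2^{-s}\le0.01$. The algorithm's output is a randomized function of the transcript. If the algorithm has free random bits, the bounds below hold for every fixing of them.

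Let $\cG$ be the event that the matchings are disjoint and that the groups specified below satisfy the norm bounds in Lemma~\ref{lem:optimal}. By Theorem~\ref{thm:friedman}, $\Pr[\cG]\ge p$ for a constant $p=p(T)>0$. In each case we give two input distributions. Conditioned on $\cG$, the planted cut is optimal under both, and a threshold on the unsmoothed output identifies either distribution with probability at least $0.65$. So the two laws of the pair (matchings, output) are at total variation distance at least $p/4$. We derive a contradiction from this.

\medskip\noindent\emph{Case 1: $\eta\le\eta_0$, for a small absolute constant $\eta_0$.}
Let $T=9$ and $\delta=10^{-14}$. Let $N$ be the largest multiple of $4$ not exceeding $\min\{n/2,\ c_1\theta^{-4}\eta^{-2}\}$, where $c_1$ is a small absolute constant. Put $\kappa=\max\{40\eta,60/\sqrt N\}$.

Draw the inputs from $\cP$, and multiply each label of the last matching by an independent sign $\sigma_e$. These signs have mean $\kappa$ in the first distribution and mean $0$ in the second. On $\cG$, Lemma~\ref{lem:optimal} applies with $D^+=8$ and $D^-=0$, and gives
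\[
\opt=8.5N+\sum_e\sigma_e.
\]
By Chebyshev's inequality, $\sum_e\sigma_e$ is within $\kappa N/8$ of its mean with probability at least $0.99$. The two means are $\kappa N/2$ and $0$, and the approximation error is at most $9\eta N<\kappa N/4$. So the threshold $8.5N+\kappa N/8$ identifies the distribution.

Let $\Pi'$ be the transcript without $w_T$, and let $\nu$ be the law of $w_T$ given $\Pi'$ under $\cP$. The chain rule and Theorem~\ref{thm:game} give
\[
\E\KL(\nu\|\,\mathcal U)\le\ln2+\KL(\cP\|\,\cN)\le\ln2+10^{12}\Delta=O(1+\theta^4N).
\]
In the second distribution, the last labels are uniform and independent of $\Pi'$. By Lemma~\ref{lem:sdpi}, the divergence between the two joint laws of $\Pi'$ and the last labels is therefore
\[
O\big(\kappa^2(1+\theta^4N)\big)=O(\eta_0^2+c_1+1/N+\theta^4).
\]
For small enough constants, Pinsker's inequality makes the distance less than $p/4$, a contradiction.

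\medskip\noindent\emph{Case 2: $\eta_0<\eta\le\frac12-\gamma$.}
Let $j=\max\{7,\lceil2/\gamma\rceil\}$, $D^-=j^2$, $D^+=j^2+5j$ and $T=D^++D^-$. Then $D^+<(\frac12+\gamma)T$, and $D^+-D^--2\sqrt{D^+}-2\sqrt{D^-}\ge j-5\ge2$. Let $\delta$ be small in terms of $T$, and let $N$ be the largest multiple of $4$ not exceeding $\min\{n/2,\ \delta^2\theta^{-4}\}$. Then $\Delta\le2\delta$.

In the first distribution, the inputs come from $\cP$. The planted cut then cuts every edge, so $\opt=TN$. In the second, the last $D^-$ players negate all their labels. On $\cG$, Lemma~\ref{lem:optimal} then gives $\opt=D^+N$. So the threshold $D^+N$ identifies the distribution.

Regard the negations as part of a second protocol. Since $N/2$ is even, negation permutes each $W_{M_t}$. The two protocols therefore give the same law of (matchings, output) under $\cN$. Total variation distance is at most $\frac12\sqrt{\chi^2}$. Applying Theorem~\ref{thm:game} to both protocols, their laws under $\cP$ are at distance at most $(\exp(2\cdot10^{T+3}\delta)-1)^{1/2}$. This is less than $p/4$ for small $\delta$, a contradiction.
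\end{proof}

\section{Our Algorithm for Approximately Known Bias}

\paragraph{Overview of the Algorithm.}
We now know only a number $\theta_0$ with $\theta_0\le\theta\le\Gamma\theta_0$, for a constant $\Gamma$. For a guess $\theta'\ge\theta$, the vector $Y/\theta'$ has mean $\rho x$, where $\rho=\theta/\theta'$. This is the mean of a noisy copy of the optimal cut. We show that such a copy can be almost locally optimal only if its value is almost $\opt$. The algorithm therefore lowers $\theta'$ until the copy looks locally optimal. High-degree vertices are labeled separately, from their neighbors' predictions.

Let $q(y)=y^\top Ay$. Since $q$ is multilinear, $x$ minimizes it over $[-1,1]^V$. For $y\in[-1,1]^V$, let $X$ be a vector of independent signs with mean $y$, and define the \emph{defect}
\[
\df(y)=\E\big[\|AX\|_1+X^\top AX\big]=2\sum_v\E\big(X_v(AX)_v\big)_+ .
\]

\begin{lemma}\label{lem:calibrate}
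Let $V=H\sqcup L$, $z\in[-1,1]^H$ and $y^\rho=(z,\rho x_L)$. Suppose that $q(y^1)\le q(x)+\eta^2m$. Then for every $\rho\in(0,1]$,
\begin{enumerate}
\item[(a)] $\df(y^\rho)\le5\eta m+6(1-\rho)m$;
\item[(b)] $0\le q(y^\rho)-q(x)\le2(\df(y^\rho)+\eta^2m)/\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a sign vector $X$, let $X'$ keep the coordinates with $X_v(AX)_v>0$ and be zero elsewhere. Then
\[
q(x)\le q(X-2\eta X')\le q(X)-2\eta\df(X)+8\eta^2m .
\]
Averaging over $X$ with mean $y^1$ gives $\df(y^1)\le5\eta m$. To pass to $y^\rho$, flip each coordinate in $L$ with probability $(1-\rho)/2$. Flipping $u$ changes $\df(X)$ by at most $6d_u$.

(b) Let $a=-x_L^\top A_{LH}z$ and $\ell=-x_L^\top A_{LL}x_L$. We have $4a=q(-z,x_L)-q(z,x_L)\ge-\eta^2m$. Keep only the vertices of $L$ in the defect and apply Jensen's inequality:
\[
\df(y^\rho)\ge\sum_{v\in L}\Big(|(Ay^\rho)_v|+\rho x_v(Ay^\rho)_v\Big)\ge-(1-\rho)\sum_{v\in L}x_v(Ay^\rho)_v=(1-\rho)(a+\rho\ell).
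\]
Consequently,
\begin{align*}
q(y^\rho)-q(y^1)&=2(1-\rho)a+(1-\rho^2)\ell\\
&=\frac{1+\rho}\rho(1-\rho)(a+\rho\ell)-\frac{(1-\rho)^2}\rho a\ \le\ \frac{2\df(y^\rho)+\eta^2m/4}\rho .
\end{align*}
Adding $q(y^1)-q(x)\le\eta^2m$ proves the upper bound. The lower bound holds because $x$ minimizes $q$.
\end{proof}

To estimate the defect, we replace $|t|$ by a polynomial, as is common in the estimation of nonsmooth functionals \cite{CL11}. By Jackson's theorem, there is a polynomial $p(t)=\sum_{j\le K}p_jt^j$ with $2\le K=O(1/\eta)$ and $|p(t)-|t||\le\eta$ on $[-1,1]$. Expanding it in Chebyshev polynomials shows that $\sum_j|p_j|\le2^{O(K)}$.

For a function $\psi(v;u_1,\dots,u_K)$, define its \emph{star sum}
\[
\Sigma(\psi)=\sum_{v:\,d_v>0}d_v\ \E_{u_1,\dots,u_K\in N(v)}\,\psi(v;u_1,\dots,u_K),
\]
where the $u_i$ are independent and uniform. Note that $q(y)$ is the star sum of $y_vy_{u_1}$. Let $\psi_y=\sum_jp_j\prod_wy_w$, where the $j$th product runs over the vertices $w$ occurring an odd number of times in $u_1,\dots,u_j$. Put $P(y)=\Sigma(\psi_y)$. Then $P$ is multilinear, and $P(X)=\sum_vd_v\,p((AX)_v/d_v)$ for sign vectors $X$. Hence
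\begin{equation}\label{eq:poly}
|P(y)+q(y)-\df(y)|\le2\eta m\qquad\text{for }y\in[-1,1]^V .
\end{equation}

Let $\Lambda=2K\theta_0^{-K}\max\{1,\sum_j|p_j|\}=(1/\eps)^{O(1/\eta)}$. On the box $[-1/\theta_0,1/\theta_0]^V$, both $|\psi_y|$ and $|y_vy_{u_1}|$ are at most $\Lambda$. On the same box,
\begin{equation}\label{eq:lip}
|\partial P/\partial y_u|\le\Lambda d_u\qquad\text{and}\qquad|\partial q/\partial y_u|\le\Lambda d_u .
\end{equation}
The bound for $P$ holds because a tuple from $N(v)^K$ contains a given neighbor with probability at most $K/d_v$.

The following lemma is proved in Appendix~\ref{app:star}.

\begin{lemma}\label{lem:star}
For $\alpha\in(0,\frac1{10})$ there is a single-pass sketch with the following property. For any $[-1,1]$-valued $\psi$ supplied after the stream, independently of the sketch's coins, it estimates $\Sigma(\psi)$ with expected absolute error $O(\alpha m)$. It uses $\poly(K/\alpha)$ words in insertion-only streams and $\poly(K/\alpha,\log n)$ words in dynamic streams.
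\end{lemma}

Set $\alpha=(c\eta^2\theta_0/\Lambda)^2$ for a small constant $c=c(\Gamma)$. Let $\theta_j=\theta_0(1+\eta)^j$ for $0\le j\le J$, where $J=O(1/\eta)$ is the first index with $\theta_J\ge\Gamma\theta_0$. Let $\operatorname{clip}$ denote projection onto $[-1,1]$.

\begin{algorithm}[ht]
\caption{Estimating the MAX-CUT value when $\eps$ is known up to a constant factor}\label{alg:unknown}
\begin{algorithmic}[1]
\Statex $\triangleright$ \textbf{Streaming phase}
\State Maintain a $\lambda$-summary with $\lambda\le\alpha^4m$ (Lemma~\ref{lem:mg} or~\ref{lem:cm}, with $k=\lceil8\alpha^{-4}\rceil$).
\State Maintain the sketch of Lemma~\ref{lem:star}, and the structure that recovers $E$ if $m\le\alpha^{-8}$.
\Statex $\triangleright$ \textbf{Postprocessing phase}
\If{$m\le\alpha^{-8}$} \Return $\opt$ \EndIf
\State Let $H$ be the set of summary vertices with $\tilde d_v\ge\alpha m$, and let $L=V\setminus H$.
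\State $\hat z_v\gets\operatorname{clip}(-(BY)_v/(\alpha^3m))$ for $v\in H$
\For{$j=J,J-1,\dots,0$}
\State Compute estimates $\hat P_j,\hat q_j$ of $P,q$ at $(\hat z,Y_L/\theta_j)$.
\If{$\hat P_j+\hat q_j\le15\eta m$} \Return $m/2-\hat q_j/4$ \EndIf
\EndFor
\State \Return $m/2$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
The space is $\poly(K/\alpha)=(1/\eps)^{O(1/\eta)}$ words, times $\poly(\log n)$ in dynamic streams. We show that the output has additive error $O(\eta m)$. Rescaling $\eta$ and shifting the output down then gives the theorem.

Assume $m>\alpha^{-8}$, and condition on a valid summary. This fixes $H$ independently of $Y$. We have $|H|\le4/\alpha$, and every degree in $L$ is at most $2\alpha m$.

\emph{The high-degree labels.}
For $v\in H$, define the deterministic value $z_v=\operatorname{clip}(-\theta b_v/(\alpha^3m))$. Since
\[
\E|(BY)_v-\theta b_v|\le\lambda+s_v\le4\alpha^4m,
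\]
we have $\E|\hat z_v-z_v|\le4\alpha$. By \eqref{eq:local}, $z_v=x_v$ unless $|b_v|<\alpha^3m/\theta$. Expanding $q$ around $x$ gives
\[
q(z,x_L)-q(x)\le4|H|\alpha^3m/\theta+4|H|^2=O(\alpha m).
\]
This is at most $\eta^2m$ for small $c$, so Lemma~\ref{lem:calibrate} applies to $z$.

\emph{Accuracy of the estimates.}
Fix $j$ with $\theta_j\ge\theta$, and let $\rho_j=\theta/\theta_j\in[\frac1{2\Gamma},1]$. We compare $\hat P_j$ with $P(y^{\rho_j})$ in three steps.
\begin{itemize}
\item The sketch has expected error $O(\Lambda\alpha m)$.
\item By \eqref{eq:lip}, replacing $\hat z$ with $z$ changes $P$ by $O(\Lambda\alpha m)$ in expectation.
\item By multilinearity, $P(z,Y_L/\theta_j)$ has mean $P(y^{\rho_j})$. By \eqref{eq:lip} and the Efron--Stein inequality, its variance is at most $\sum_{u\in L}(\Lambda d_u/\theta_0)^2\le4\alpha\Lambda^2m^2/\theta_0^2$.
\end{itemize}
The same bounds hold for $q$. Each estimate thus has expected error $O(c\eta^2m)$. There are $O(1/\eta)$ estimates, so with probability at least $0.9$ all those with $\theta_j\ge\theta$ are accurate to within $\eta m$. In that event, \eqref{eq:poly} gives
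\[
|\hat P_j+\hat q_j-\df(y^{\rho_j})|\le4\eta m .
\]

\emph{The stopping rule.}
The smallest $\theta_j\ge\theta$ has $\rho_j\ge1-\eta$. By Lemma~\ref{lem:calibrate}(a), its defect is at most $11\eta m$, so it passes the test. The algorithm therefore stops at some $j$ with $\theta_j\ge\theta$. At that index, $\df(y^{\rho_j})\le19\eta m$. Lemma~\ref{lem:calibrate}(b) now gives $|\hat q_j-q(x)|=O(\Gamma\eta m)$. Including the failure of the summary, the success probability is at least $0.8$.
\end{proof}

\section{Conclusion}

For small known $\eps$ and ratios bounded away from $1/2$, the space needed for a $(1-\eta)$-approximation of the MAX-CUT value is $\eps^{-4}\eta^{-2}$, up to logarithmic factors. A constant-factor estimate of $\eps$ suffices to reach any constant ratio below $1$ in $\poly(1/\eps)$ words.

Several questions remain open. Our upper bound counts words and our lower bound counts bits, so a logarithmic gap remains. The constant in Theorem~\ref{thm:lower} depends on $\gamma$, so the theorem does not settle ratios $1/2+o(1)$. We do not know whether the exponent in Theorem~\ref{thm:unknown} must grow with $1/\eta$. Finally, our algorithms do not handle weighted graphs.

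\appendix
\section{Proof of Lemma~\ref{lem:star}}\label{app:star}

Write $\Psi_v$ for the mean of $\psi(v;\cdot)$ over $N(v)^K$, so that $\Sigma(\psi)=\sum_vd_v\Psi_v$.

\paragraph{Insertion-Only Streams.}
We use the telescoping estimator of \cite{AMS99}. Choose a uniform arc $(v,u)$ by reservoir sampling. Count the number $j$ of arcs out of $v$ from this one onward. Also keep a tuple $\mathbf u$ of $K$ independent uniform samples from the heads of the $j-1$ later arcs out of $v$; if $j=1$, take any tuple.

Let $\mathbf u'$ be obtained from $\mathbf u$ by replacing each coordinate with $u$ independently with probability $1/j$. Define
\[
Z=j\,\E[\psi(v;\mathbf u')\mid\mathbf u]-(j-1)\,\psi(v;\mathbf u).
\]
The tuples $\mathbf u'$ and $\mathbf u$ are uniform over the last $j$ and the last $j-1$ neighbors of $v$, respectively. So the means of $Z$ over the arcs out of $v$ telescope to $d_v\Psi_v$, and $\E[2mZ]=\Sigma(\psi)$. Since $\mathbf u'\ne\mathbf u$ with probability at most $K/j$, we have $|Z|\le2K+1$. Averaging $\lceil(K/\alpha)^2\rceil$ independent copies of $2mZ$ gives expected error $O(\alpha m)$.

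\paragraph{Dynamic Streams.}
We use precision sampling \cite{AKO11,JST11}. Assume $K/\alpha\le n$, since otherwise we can store the graph. Let $U$ be the least power of two with $U\ge n^4$, and let $(t_v)_{v\in V}$ be pairwise independent and uniform in $[U]$. Replace every arc out of $v$ by $\lfloor U/t_v\rfloor$ distinct copies. Let $\mu_v=d_v\lfloor U/t_v\rfloor$, and maintain $\mu=\sum_v\mu_v$ in a counter.

Draw $R=\lceil CK\alpha^{-3}\log^2n\rceil$ independent uniform copies, for a large constant $C$. The $\ell_0$-samplers of \cite{JST11} do this with $\poly(\log n)$ words per sample, up to total statistical error $n^{-10}$.

At the end of the stream, put $\mu_0=m/\alpha$ and $\mu_1=\mu_0\log n/\alpha$. If $\mu>\mu_1$, set $Z=0$ and select no vertex. Otherwise, \emph{select} every $v$ that is the tail of at least $R\mu_0/\mu$ samples, and set
\[
Z=\mu_0\sum_{v\text{ selected}}\psi(v;\text{ the first $K$ sampled heads out of }v).
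\]
This is well defined, because $R\mu_0/\mu\ge CK\alpha^{-2}\log n\ge K$. At most $\mu/\mu_0$ vertices are selected, so $|Z|\le\mu_1$.

We now compute the probability that a vertex $v$ with $d_v\ge1$ is selected. Suppose $\mu\le\mu_1$. By the Chernoff bound, except with probability $n^{-10}$, the vertex is selected if $\mu_v\ge(1+\alpha)\mu_0$ and is not selected if $\mu_v\le(1-\alpha)\mu_0$. For every $a>0$,
\[
\Pr[\mu_v\ge a]=\frac1U\left\lfloor\frac U{\lceil a/d_v\rceil}\right\rfloor\le\frac{d_v}a .
\]
For $a\in[\mu_0/2,2\mu_0]$, this probability is $(1\pm O(\alpha))d_v/a$.

It remains to account for the event $\mu>\mu_1$. We have $\Pr[\mu_v>\mu_1/2]=O(\alpha d_v/\mu_0)$. By pairwise independence, $\E[\mu-\mu_v\mid t_v]\le2m(1+\ln U)$, so $\Pr[\mu-\mu_v>\mu_1/2\mid t_v]=O(\alpha^2)$. Since $\alpha d_v/\mu_0\ge n^{-4}$, the errors of order $n^{-10}$ are absorbed. Altogether, $v$ is selected with probability $(1\pm O(\alpha))d_v/\mu_0$.

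Given the tails of all samples, the heads are independent uniform neighbors. Hence $\E Z=\Sigma(\psi)\pm O(\alpha m)$. Averaging $\lceil\alpha^{-6}\log^2n\rceil$ independent copies of $Z$ reduces the standard deviation to $O(\alpha m)$. \qed

\end{document}
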